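# Deciding When a Pushdown Can Be Replaced by Counters

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an algorithm that decides whether the language of a deterministic pushdown automaton (DPDA) can be recognised by a deterministic one-way machine in logarithmic space. If it can, the algorithm outputs a deterministic multi-counter machine that recognises the language in linear time. If it cannot, every deterministic one-way algorithm for the language needs $\Omega(n)$ bits, even when the algorithm may depend on the input length $n$.

For constant space, this is the regularity problem, which Stearns solved in 1967. To our knowledge, no procedure was known for logarithmic space.

We also characterise the positive instances. They are the DPDAs whose stack can be annotated by a finite automaton so that only the number of occurrences of each annotated symbol matters.

## 1 Introduction

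A DPDA reads its input once, but its stack may grow as long as the input. Sometimes this memory is necessary, as for marked palindromes. Sometimes the stack is only a wasteful way to count, and a few counters of logarithmic size would do. We ask whether the two situations can be told apart effectively.

### Our contribution

The *automaticity* $A_L(n)$ of a language $L$ is the least number of states of a DFA that agrees with $L$ on all words of length at most $n$ [18]. A deterministic one-way algorithm for $L$, uniform or not, needs $\Omega(\log A_L(n))$ bits on these inputs.

**Theorem 1.** *Let $L$ be the language of a DPDA $\mathcal P$. The following are equivalent.*

1. *A deterministic one-way multi-counter machine recognises $L$ in linear time.*
2. *A deterministic one-way Turing machine recognises $L$ in space $O(\log n)$.*
3. *$\liminf_n \frac1n\log A_L(n)=0$.*
4. *$\mathcal P$ has a commutative annotator (Definition 3).*

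*There is an algorithm that, given $\mathcal P$, decides whether these conditions hold. If they do, it constructs the machine of Item 1.*

The words of length at most $n$ give at least $n+1$ different quotients of any non-regular language. Together with the regularity test, Theorem 1 therefore computes the optimal one-way space of a DPDA language up to a constant factor. We prove no complexity bound for the algorithm.

### Literature review

Stearns [20] proved that regularity of DPDAs is decidable, and Valiant [22] gave a doubly exponential bound. Göller and Parys [9] extended that bound to weak bisimulation finiteness. These results concern constant space. Time-bounded counter machines go back to Fischer, Meyer and Rosenberg [5]. Glaister and Shallit [8] studied the automaticity of context-free languages. We have not found our decision problem stated in print in exactly this form.

The closest results concern visibly pushdown automata. Bárány, Löding and Serre [1] decide whether such an automaton is equivalent to a visibly one-counter automaton. They also show that the map from a configuration to its least equivalent configuration is rational. Ganardi [6] used this map to classify visibly pushdown languages by their sliding-window space. He asked which language classes have few space classes, and whether those classes have natural descriptions. Theorem 1 gives such a description for all DPDAs in the ordinary streaming model. It does not cover sliding windows, where DPDAs behave differently [7]. The visibly pushdown methods rely on all runs moving their stacks in step, which fails for DPDAs.

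Our starting point is the learning algorithm of Mathew, Penelle and Sreejith [14] for deterministic one-counter automata. They show that lexicographically minimal witnesses are periodic, because two factors with the same effect can be exchanged. Following such a witness, they describe a configuration by one of finitely many colours and a number. We apply their exchange argument to the words that pop a general stack (Lemma 9). This again gives finitely many colours, now with a vector of numbers (Lemma 17).

Deterministic matrices and the elimination of dependent rows come from Sénizergues [17]. The use of a skew field follows Harju and Karhumäki [11]. Lemma 18 is in the spirit of the theorem of Bell and Smertnig on Pólya series [2]. Lemma 16 is related to the graph congruences of Thérien and Weiss [21]. The list used in Section 5.3.3 is a variant of known devices for controlling stabilisers in finite monoids [13].

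### Organisation

Section 2 fixes the definitions, and Section 3 explains the difficulties and outlines the proof. Section 4 develops the tools. Section 5 presents the algorithm and proves Theorem 1. Section 6 lists open questions.

## 2 Preliminaries

### 2.1 Machines

A one-way multi-counter machine has a finite control and finitely many counters over $\mathbb N$. In one step it may test counters for zero, change them by one, and read the next input symbol. The input is followed by an end marker $\dashv$.

We use a standard effective normal form (see [12, 9]). The DPDA $\mathcal P$ has states $Q$, with $k=|Q|$, stack alphabet $\Gamma$, and an input alphabet $\Sigma$ that contains $\dashv$. Its $\varepsilon$-rules only pop. It accepts $L{\dashv}$ by emptying its stack, which it can do only in a state $f$. Stacks are written with the top on the left. We assume $L\ne\emptyset$, since emptiness is decidable and that case is trivial.

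We use three known facts.

- The set of reachable configurations is effectively regular [3].
- A reachable configuration $p\alpha$ is reached by an input of length $O(|\alpha|+1)$. To see this, cut a run where the successive symbols of $\alpha$ become permanent, and replace each part by a shortest run with the same effect.
- Equivalence of DPDAs is decidable [17].

### 2.2 Deterministic matrices

A row $(R[j])_j$ of languages is *deterministic* if $w\in R[j]$ and $ww'\in R[j']$ imply $w'=\varepsilon$ and $j=j'$. A matrix is deterministic if all its rows are. It is *proper* if, in addition, every column has a non-empty entry.

Matrices are multiplied using union and concatenation. Products preserve both properties, and products of deterministic matrices are unambiguous. We write $R\ne_\ell R'$ if some corresponding entries differ on a word of length less than $\ell$.

A *probe* of a proper matrix $R$ chooses, for each column $j$, a row $i_j$ and a word $w_j\in R[i_j,j]$. Probes of two matrices concatenate to a probe of their product. By determinism, row $j$ of any matrix $Y$ is the left quotient by $w_j$ of row $i_j$ of $RY$. This gives the following.

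**Remark 2.** Let $R$ and $R'$ have a common probe whose words have length at most $\lambda$. Then $Y\ne_\ell Y'$ implies $RY\ne_{\ell+\lambda}R'Y'$. In particular, $RY=R'Y'$ implies $Y=Y'$, and proper matrices cancel on the left.

For $\alpha\in\Gamma^*$, let $P_\alpha[p,q]$ be the set of inputs that lead from $p\alpha$ to the state $q$ with empty stack. The matrices $P_\alpha$ are deterministic, and $P_{\alpha\gamma}=P_\alpha P_\gamma$. If $p\alpha$ is reached by the input $u$, then $P_\alpha[p,f]=u^{-1}(L{\dashv})$.

### 2.3 Annotated stacks

An *annotator* is a complete DFA $\mathcal A$ that reads stacks from bottom to top. Its state $\mathcal A(\alpha)$ must determine whether $\alpha$ is empty, and must determine the set $\mathrm{Reach}(\alpha)=\{p: p\alpha\text{ is reachable}\}$. One annotator $\mathcal A_0$ can be computed from $\mathcal P$.

We define a graph $G(\mathcal A)$. Its vertices are the pairs $v=(\mathcal A(\alpha),S)$ with $\emptyset\ne S\subseteq\mathrm{Reach}(\alpha)$, and we write $S_v=S$. For $X\in\Gamma$, there is an edge labelled $X$ from $(\mathcal A(X\alpha),S')$ to $(\mathcal A(\alpha),S)$ when
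$$S=\{q: P_X[p,q]\neq\emptyset\text{ for some }p\in S'\}.$$
Let $\bot=(\mathcal A(\varepsilon),\{f\})$. We delete all vertices that have no path to $\bot$.

For an edge $e$ as above, $P_e$ is the restriction of $P_X$ to $S'\times S$. It is proper. For a path $x$, the matrix $P_x$ is the product of the matrices of its edges.

A *stack path* is a path $\alpha$ that ends in $\bot$. Its *value* is the column $P_\alpha$, whose entries are languages of reachable configurations. Conversely, a reachable configuration $p\alpha$ with a non-empty language has exactly one stack path that starts in $(\mathcal A(\alpha),\{p\})$ and spells $\alpha$.

**Definition 3.** The annotator $\mathcal A$ is *commutative* if
$$P_{xy\alpha}=P_{yx\alpha}\tag{1}$$
for every vertex $v$ of $G(\mathcal A)$, all loops $x,y$ at $v$, and every stack path $\alpha$ from $v$. It *passes the loop test* if (1) holds whenever $|x|$ and $|y|$ are at most twice the number of vertices.

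## 3 Discussion

### 3.1 Why annotation is needed

**Example 4.** Suppose a DPDA pushes an arbitrary word over $\{X,Y\}$ onto $Z$. It then enters one of two states, on which
$$P_X=\begin{pmatrix}a&b\\ b&a\end{pmatrix},\qquad P_Y=\begin{pmatrix}a&b\\ a&b\end{pmatrix},\qquad P_Z=\begin{pmatrix}c\\ d\end{pmatrix}.$$
Then $P_{XYZ}\ne P_{YXZ}$, so counting stack symbols does not suffice. However, the two rows agree from the lowest $Y$ upwards, and above that point $X$ and $Y$ act identically. One bit of annotation, recording whether a $Y$ has occurred, makes these loops commute.

In the example, the annotation detects that the rank of a product has dropped. The main difficulty is to prove that a finite automaton can always detect the relevant drops.

### 3.2 Why determinism is needed

Consider the words $a^{n_1}b\cdots a^{n_r}b\,\#\,a^m$ such that, for some $i$, either $n_i\ge n_{i+1}$ or $m=n_i$. They form a context-free language. A one-way machine needs $\Omega(\sqrt n)$ bits to remember the set of the $n_i$, and $O(\sqrt n\log n)$ bits suffice. So Items 2 and 3 of Theorem 1 differ for nondeterministic automata; compare [7]. For these automata, Item 2 is also undecidable, by Greibach's theorem [10].

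### 3.3 Overview of the proof

1. *Removing dependent rows.* We pass to matrices whose differences are visible in $L$. Either they force linear space, or we are in the *narrow* case, which the remaining steps treat.
2. *Finding periodic witnesses.* All loops of one idempotent type can be popped along one ultimately periodic word.
3. *Bounding compatible paths.* Paths with a common probe act in boundedly many ways on each irreducible factor of a linear representation.
4. *Certifying a negative answer.* Steps 2 and 3 give a computable bound on the number of values. A violation of this bound can be found by search.
5. *Certifying a positive answer.* Steps 2 and 3 also show that ranks on the irreducible factors are computed by a finite automaton. This yields a commutative annotator, which can be found by search.
6. *Building the machine.* It keeps one counter for each edge of $G(\mathcal A)$.

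## 4 Preliminary results

Fix $G=G(\mathcal A_0)$, with edge set $E$. Constants hidden in $O(\cdot)$ need not be computable. We say explicitly when a constant is.

### 4.1 Removing dependent rows

**Lemma 5.** *For the vertices $v$ of $G$, there are non-empty sets $J_v\subseteq S_v$, deterministic $S_v\times J_v$ matrices $I_v$, and finite sets $F_v$ of stack paths from $v$. For the edges $e$ from $u$ to $v$, there are proper $J_u\times J_v$ matrices $M_e$. These satisfy the following, where $M_x$ denotes the product along $x$ and $c$ is a constant.*

1. *For every stack path $\alpha$ from $v$, the column $M_\alpha$ is the restriction of $P_\alpha$ to $J_v$, and $P_\alpha=I_vM_\alpha$.*
2. *If $R\ne_\ell R'$ are deterministic matrices with column set $J_v$, then $RM_\alpha\ne_{\ell+c}R'M_\alpha$ for some $\alpha\in F_v$.*

*Proof.* Write $\hat\alpha$ for the restriction of $P_\alpha$ to $J_v$. Choose $J_v$ minimal such that some deterministic $I_v$ satisfies $P_\alpha=I_v\hat\alpha$ for all stack paths $\alpha$ from $v$. We may take the rows of $I_v$ indexed by $J_v$ to be unit rows. The set $J_v$ is non-empty because $P_\alpha$ is proper.

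Let $i\in J_v$, and let $H$ be a deterministic row with $\varepsilon\notin H[i]$. We claim that $\hat\alpha[i]\ne H\hat\alpha$ for some $\alpha$. Otherwise, Arden's lemma gives
$$\hat\alpha[i]=\bigcup_{j\ne i}H[i]^*H[j]\,\hat\alpha[j]\quad\text{for all }\alpha.$$
The row $(H[i]^*H[j])_{j\ne i}$ is deterministic, so $i$ could be removed from $J_v$. This contradicts minimality.

These rows $H$ form a compact set in the product topology. An inequality $\hat\alpha[i]\ne_\ell H\hat\alpha$ depends only on the words of $H$ shorter than $\ell$. Hence there are a finite set $F_v$ and a constant $c$ such that every such pair $(i,H)$ satisfies $\hat\alpha[i]\ne_c H\hat\alpha$ for some $\alpha\in F_v$.

Now let $R\ne_\ell R'$ be deterministic rows. Take a shortest word $w$ on which they differ, say $w\in R[i]\setminus R'[i]$. No proper prefix of $w$ lies in an entry of $R$, and hence none lies in an entry of $R'$. Therefore
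$$w^{-1}(R\hat\alpha)=\hat\alpha[i],\qquad w^{-1}(R'\hat\alpha)=(w^{-1}R')\hat\alpha.$$
Taking $H=w^{-1}R'$ proves Item 2, with $\hat\alpha$ in place of $M_\alpha$.

Let $M_e$ consist of the rows of $P_eI_v$ indexed by $J_u$. By induction, $M_\alpha=\hat\alpha$, which proves both items. Finally, $P_eI_v$ and $I_uM_e$ agree on every $\hat\alpha$, so they are equal by Item 2. The first is proper, and hence $M_e$ has no empty column. ∎

We will not need to compute the matrices $M_e$.

**Definition 6.** The graph $G$ is *wide* if there is a constant $c$ with the following property. For every $m\ge1$, there are $2^m$ paths with common endpoints and length at most $cm$, any two of which satisfy $M_x\ne_{cm}M_{x'}$. Otherwise $G$ is *narrow*.

**Lemma 7.** *If $G$ is wide, then $A_L(n)\ge2^{\Omega(n)}$, and the stack paths of length at most $n$ have $2^{\Omega(n)}$ different values.*

*Proof.* Take $2^m$ paths $x$ from $u$ to $v$ as in Definition 6. By Lemma 5, the tuples $(P_{x\alpha}[p])_{\alpha\in F_v,\,p\in S_u}$ differ pairwise on words of length $O(m)$. The tuples have bounded size. So one component takes $2^{\Omega(m)}$ values that differ pairwise on such words.

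These values are quotients of $L{\dashv}$ by words of length $O(m)$. At most two of them come from words that contain $\dashv$. The others require different states in any DFA that agrees with $L$ up to a suitable length $O(m)$. Both claims follow by monotonicity in $n$. ∎

**For the rest of Section 4, we assume that $G$ is narrow.**

### 4.2 Lexicographically minimal witnesses

Order words first by length and then lexicographically. Let $\Lambda_x[i,j]$ be the least word of $M_x[i,j]$, if there is one. The order is compatible with concatenation, so
$$\Lambda_{xy}[i,l]=\min_j\Lambda_x[i,j]\,\Lambda_y[j,l].$$
In particular, the words of $\Lambda_x$ have length $O(|x|)$.

The *type* $\beta(x)$ of a non-empty path records its endpoints. It also records which entries of $M_x$ are empty and which contain $\varepsilon$. We add an identity for the empty sequence and a zero for edge sequences that are not paths. Then $\beta$ is a morphism from $E^*$ to a finite monoid whose size has a computable bound.

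Let $b$ be an idempotent type of a non-empty path, and let $T_b$ be the set of paths of that type. Write $i\to j$ if the entry $(i,j)$ is non-empty in $b$. This relation is transitive. Moreover, $i\to j$ implies $i\to i'\to i'\to j$ for some $i'$. A *class* of $b$ is a maximal non-empty set $C$ such that $i\to j$ for all $i,j\in C$.

**Lemma 8.** *For all $g,g'\in T_b$, there are $h,h'\in T_b$ with $\Lambda_{gh}=\Lambda_{g'h'}$.*

*Proof.* Suppose not, and consider the $2^m$ products $z_1\cdots z_mg$ with $z_i\in\{g,g'\}$. Any two have the form $zgh$ and $zg'h'$ with $h,h'\in T_b$. Since $\Lambda_{gh}\ne\Lambda_{g'h'}$, the matrices $M_{gh}$ and $M_{g'h'}$ differ on a word of length $O(m)$. The matrix $M_z$ has a probe with words of length $O(m)$. By Remark 2, $G$ is wide, a contradiction. ∎

**Lemma 9.** *For each class $C$ of $b$, there are an index $i\in C$ and a finite or infinite word $\xi$ such that:*

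1. *for every $g\in T_b$, some $\Lambda_g[i,j]$ with $j\in C$ is a prefix of $\xi$; and*
2. *$\xi$ has finitely many different suffixes.*

*Proof.* Suppose first that $\varepsilon$ lies in an entry $(j,i)$ of $b$ with $j,i\in C$. This is then the only non-empty entry of row $j$. By idempotency, $\varepsilon$ also lies in the entry $(i,i)$, and we take $\xi=\varepsilon$. Otherwise, fix any $i\in C$.

*Proof of Item 1.* By Lemma 8 and induction, any $g_1,\dots,g_n\in T_b$ have $h_1,\dots,h_n\in T_b$ such that all $\Lambda_{g_ah_a}$ are equal. For each $a$, their common entry $(i,i)$ factors as $\Lambda_{g_a}[i,j]\Lambda_{h_a}[j,i]$ with some $j\in C$. By König's lemma, we can choose $j(g)\in C$ for all $g\in T_b$ at once so that the words $\Lambda_g[i,j(g)]$ are pairwise comparable in the prefix order. Let $\xi$ be their limit.

*Proof of Item 2.* This is the exchange argument of [14, Section 4.1]. Fix $g\in T_b$, and put $j_0=i$ and $j_a=j(g^a)$. By determinism, there are words $w_a\in M_g[j_{a-1},j_a]$ such that $\Lambda_{g^a}[i,j_a]=w_1\cdots w_a$ for all $a$. These words are non-empty, so $\xi=w_1w_2\cdots$.

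A factor of a minimal witness is minimal. Hence
$$w_{a+1}\cdots w_{a+m}=\Lambda_{g^m}[j_a,j_{a+m}].$$
For each $m$, there are $a<a'\le k^2$ with $(j_a,j_{a+m})=(j_{a'},j_{a'+m})$, and the two corresponding factors are then equal. One pair $(a,a')$ serves infinitely many $m$. So the suffixes of $\xi$ after $w_1\cdots w_a$ and after $w_1\cdots w_{a'}$ coincide, and $\xi$ is ultimately periodic. ∎

We fix one such pair $(i,\xi)$ for each $b$ and $C$, and call it the *ray* of $C$. A set of non-empty paths is *compatible* if they have common endpoints and their matrices $M_x$ have a common probe.

**Lemma 10.** *For a computable $d_1$ and all $n$, the non-empty paths of length at most $n$ can be covered by $(n+2)^{d_1}$ compatible sets.*

*Proof.* For $|g|\le n$, the length of $\Lambda_g[i,j]$ is a sum of at most $n$ lengths of entries of edges. So these lengths form a set of size at most $(n+1)^{|E|k^2}$. A *piece* is either a prefix of a ray with such a length or a word $\Lambda_e[i,j]$ with $e\in E$.

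We apply Simon's theorem [19] to $\beta$. It gives every non-empty word a factorisation tree of height at most $H$, where $H$ is nine times the size of the monoid. Each inner node has either two children, or children that all have the same idempotent type.

We claim that if $x$ has a tree of height $h$, then every non-empty entry $M_x[i,j]$ contains a concatenation of at most $3^h$ pieces. Leaves and binary nodes are immediate. Let $x=x_1\cdots x_m$, where $m\ge3$ and all factors have the idempotent type $b$. There is a class $C$ whose ray $(i',\xi)$ satisfies $i\to i'\to j$. By Lemma 9, some piece lies in $M_{x_2\cdots x_{m-1}}[i',j']$ with $j'\in C$. The entries $M_{x_1}[i,i']$ and $M_{x_m}[j',j]$ are non-empty, and the induction hypothesis applies to them. This proves the claim.

Every path of length at most $n$ thus has a probe made of at most $k3^H$ pieces. Counting these probes proves the lemma. ∎

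### 4.3 Compatible paths

Take a bi-invariant total order on the free group over $\Sigma$ that compares exponent sums first. The rational series with well-ordered support form a skew field $D$, the Malcev–Neumann field [15, 4]. It contains all formal power series over $\Sigma$ with coefficients in $\mathbb Q$. For $y\in D$, let $\nu(y)$ be the exponent sum of the least element of its support, with $\nu(0)=\infty$. Then
$$\nu(yy')=\nu(y)+\nu(y'),\qquad \nu(y+y')\ge\min(\nu(y),\nu(y')).$$

We identify languages with their characteristic series. By unambiguity, products of deterministic matrices agree with products over $D$. For vectors and matrices, $\nu$ denotes the minimum over all entries. So $\nu(RY)\ge\nu(R)+\nu(Y)$, and $R\ne_\ell R'$ means $\nu(R-R')<\ell$.

Let $V=\bigoplus_vD^{J_v}$, a right vector space of dimension $\kappa$. Each edge acts on $V$ through the block $M_e$. Hence each $x\in E^*$ acts by a linear map $M_x$, which is zero if $x$ is not a path. Fix a maximal chain of subspaces that are invariant under all edges:
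$$0=V^0\subsetneq V^1\subsetneq\dots\subsetneq V^\sigma=V.$$

Consider one *factor* $\bar V=V^j/V^{j-1}$, with a fixed basis. Write $\bar x$ for the map induced by $x$, and put
$$K(x)=\{u\in V^j:M_xu\in V^{j-1}\}.$$
Let $\Theta$ be the set of edge sequences of length less than $\kappa$, and let $\theta=|\Theta|$. The factor has no proper non-zero invariant subspace. Therefore:

$$\text{for every }\bar u\ne0,\text{ the vectors }\bar t\bar u\text{ with }t\in\Theta\text{ span }\bar V.\tag{2}$$

**Lemma 11.** *Let $\rho_0=(2\theta+1)^\theta$, and let $\mathcal X$ be a compatible set.*

1. *The maps $\bar x$ with $x\in\mathcal X$ take at most $\rho_0$ values.*
2. *Suppose all $x\in\mathcal X$ have the same space $K(x)$ and agree on it. Then their restrictions to $V^j$ take at most $\rho_0$ values.*

*Proof.* Suppose that $x_1,\dots,x_\rho$ give different values, where $\rho>\rho_0$. For Item 1, put $\Phi_a=\bar x_a$. For Item 2, let $\Phi_a:\bar V\to V$ be induced by $M_{x_a}-M_{x_1}$. In both cases the following hold.

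- The maps $\Phi_a$ are pairwise different.
- $\Phi_a$ vanishes on $\ker\bar x_a$, so $\Phi_a=B_a\bar x_a$ for a linear map $B_a$.
- A fixed linear map $B$ satisfies $(\Phi_a-\Phi_b)\bar u=B(M_{x_a}-M_{x_b})u$ for all $u\in V^j$.

**Claim.** There is a constant $c$ such that every $\bar u\ne0$ has a $t\in\Theta$ and a set $A$ of $2\theta$ indices with
$$\nu\big((\Phi_a-\Phi_b)\bar t\bar u\big)<\nu(\bar u)+c,\qquad \nu(\bar x_a\bar t\bar u)<\nu(\bar u)+c$$
for all different $a,b\in A$.

*Proof of the claim.* For $a\ne b$, the map $\bar u\mapsto((\Phi_a-\Phi_b)\bar t\bar u)_{t\in\Theta}$ is injective by (2). It therefore has a linear left inverse. So there is a constant $c_0$, independent of $\bar u$, such that some component has valuation less than $\nu(\bar u)+c_0$.

Call two vectors *close* if their difference has valuation at least $\nu(\bar u)+c_0$. This is an equivalence relation. The $\rho$ tuples $(\Phi_a\bar t\bar u)_t$ are pairwise not close. Hence, for some $t$, the vectors $\Phi_a\bar t\bar u$ lie in more than $2\theta+1$ classes. Choose $A$ from $2\theta$ different classes, avoiding the class of $0$. The first inequality holds with $c_0$. The second follows from $\Phi_a=B_a\bar x_a$, after increasing the constant. This proves the claim.

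Fix $u_0\in V^j\setminus V^{j-1}$. We build a tree whose root is the empty sequence. At a node $g$, apply the claim to $\bar g\bar u_0$, and take the children $x_atg$ with $a\in A$. A node $g$ at depth $m$ satisfies $\nu(\bar g\bar u_0)\le\nu(\bar u_0)+cm$. In particular, it is a path.

Among the $(2\theta)^m$ nodes at depth $m$, at least $2^m$ were built with the same sequence of choices of $t$. Two of these have the form $zx_atg$ and $z'x_btg$, where $g$ is their last common ancestor. The first inequality of the claim gives
$$\nu(M_{x_atg}-M_{x_btg})\le O(m).$$
The prefixes $z$ and $z'$ use the same sequence of elements of $\Theta$, separated by members of $\mathcal X$. So they have a common probe with words of length $O(m)$. By Remark 2, the matrices of the two nodes differ on a word of length $O(m)$. Thus $G$ is wide, a contradiction. ∎

### 4.4 A computable bound

**Lemma 12.** *One can compute from $\mathcal P$ a number $d$ such that, if $G$ is narrow, the sequences $x\in E^{\le n}$ give at most $(n+2)^d$ maps $M_x$ for every $n$.*

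*Proof.* Let $N_j$ count the restrictions of these maps to $V^j$, so $N_0=1$. Let $N_{j,\delta}$ count those with $\dim K(x)\le\delta$, so $N_{j,-1}=0$.

Take a non-empty path $x$ with $\dim K(x)\le\delta$. Write $x=x'x''$, where $x''$ is the shortest suffix with $K(x'')=K(x)$. Either $x''$ is empty, or $x''=ez$ with $e\in E$ and $\dim K(z)<\delta$. So there are at most $1+|E|N_{j,\delta-1}$ choices for the restriction of $M_{x''}$ to $V^j$.

This restriction determines $K(x)$. Together with the restriction of $M_{x'}$ to $V^{j-1}$, it also determines $M_x$ on $K(x)$. Lemma 10 and Item 2 of Lemma 11 now give
$$N_{j,\delta}\le 2+(1+|E|N_{j,\delta-1})\,N_{j-1}\,(n+2)^{d_1}\rho_0 .$$
The term $2$ accounts for the empty sequence and for non-paths. We have $j,\delta\le\kappa$, and $\kappa$ is at most $k$ times the number of vertices. Unfolding the recurrence gives a computable $d$. ∎

**Corollary 13.** *If $g,g'$ are non-empty loops at the same vertex, then $M_{gh}=M_{g'h'}$ for some $h,h'\in\{g,g'\}^+$.*

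*Proof.* For large $m$, two of the $2^m$ products $z_1\cdots z_mg$ with $z_i\in\{g,g'\}$ have the same matrix. Cancel their common initial factors by Remark 2. ∎

## 5 The decision algorithm

### 5.1 Searching for two kinds of certificate

**Algorithm** Decide$(\mathcal P)$

1. Compute $\mathcal A_0$, $G$, and the number $d$ of Lemma 12.
2. For $n=1,2,\dots$:
   - If the stack paths of $G$ of length at most $n$ have more than $(n+2)^d$ values, return *no*.
   - For each DFA $\mathcal A'$ over $\Gamma$ with at most $n$ states, apply the loop test to $\mathcal A_0\times\mathcal A'$. If it passes, return *yes* and the machine of Lemma 14.

Values can be compared because DPDA equivalence is decidable. Correctness rests on two specification lemmas.

**Lemma 14 (loop test specification).** *Let $\mathcal A$ be an annotator.*

1. *It is decidable whether $\mathcal A$ passes the loop test.*
2. *If it does, one can construct a deterministic one-way multi-counter machine that recognises $L$ in linear time.*

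**Lemma 15 (annotator specification).** *If $G$ is narrow, then some annotator $\mathcal A_0\times\mathcal A'$ is commutative.*

*Proof of Theorem 1.* Item 4 implies Item 1 by Lemma 14. Item 1 implies Item 2, by storing the counters in binary. Item 2 gives $A_L(n)\le n^{O(1)}$, and hence Item 3. Item 3 implies that $G$ is narrow by Lemma 7, and so implies Item 4 by Lemma 15.

If $G$ is narrow, the algorithm never returns *no*, by Lemmas 5 and 12. It returns *yes* by Lemma 15. If $G$ is wide, Item 3 fails. Then no annotator passes the loop test, and the algorithm returns *no* by Lemma 7. ∎

### 5.2 Constructing the counter machine

**Lemma 16.** *Suppose that $\mathcal A$ passes the loop test. If two stack paths of $G(\mathcal A)$ start at the same vertex and use every edge equally often, then they have the same value.*

*Proof.* Write $\alpha\approx\alpha'$ for stack paths with the same start and value. This relation is preserved by adding a common prefix. By Remark 2, it is also preserved by deleting one.

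The two paths use the same edges between strongly connected components. So it suffices to prove $x\alpha\approx x'\alpha$ when $x$ and $x'$ lead from $u$ to $v$ inside one component and have the same edge counts.

For each vertex $w$ of the component, fix shortest paths $a_w$ from $v$ to $w$ and $b_w$ from $w$ to $v$. For an edge $e$ from $w$ to $w'$ in the component, define the loops $c_w=a_wb_w$ and $\ell_e=a_web_{w'}$ at $v$. By the test, these loops commute in front of every stack path from $v$.

The test also applies to the loops $b_{w'}a_{w'}$ and $b_{w'}a_we$ at $w'$. After cancelling $b_{w'}$, it gives
$$c_{w'}\,a_w\,e\,\gamma\approx\ell_e\,a_{w'}\,\gamma$$
for every stack path $\gamma$ from $w'$. Let $x=e_1\cdots e_m$, where $e_i$ ends in $w_i$. Induction on $m$ yields
$$c_{w_m}\cdots c_{w_1}\,a_u\,x\alpha\approx\ell_{e_1}\cdots\ell_{e_m}\,\alpha .$$
For $x'$ we obtain the same loops in another order. Reordering them and cancelling the prefix gives $x\alpha\approx x'\alpha$. ∎

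*Proof of Lemma 14.*

*Proof of Item 1.* There are finitely many choices of $v$, of short loops $x,y$, and of $p\in S_v$. For each choice, we build two DPDAs. Both read the edges of a stack path from $v$ in reverse order, check that they form such a path, and push their labels. After a separator, one pushes the labels of $xy$ and the other those of $yx$. Both then run $\mathcal P$ from $p$. They are equivalent exactly when row $p$ of (1) holds for all $\alpha$.

*Proof of Item 2.* After reading $u$, the machine stores a vertex $(s,\{p\})$ in its finite control. Its counters hold the edge counts of a stack path from this vertex with value $u^{-1}(L{\dashv})$. By Lemma 16, every stack path with this start and these counts has that value. The machine rejects if the quotient becomes empty, and it accepts on reaching $\bot$.

*Popping an edge.* The machine selects an edge $e$ that leaves the current vertex and has positive count. It requires the counts that remain after removing $e$ to be those of a stack path from the target of $e$. Such an edge exists. The remaining counts always satisfy the degree conditions for such a path. By Euler's theorem, it therefore suffices to check that every edge with positive remaining count is reachable from the target along such edges. This needs only zero tests, so popping takes constant time.

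*Simulating a rule.* The machine pops an edge from $(s,\{p\})$ to $(s_1,S_1)$, labelled $X$. It applies the rule of $\mathcal P$ for $pX$, reading a symbol if required, and rejects if there is no rule. Say the rule replaces $pX$ by $q\gamma$. The finite control computes the edges for $\gamma$, starting from the set $\{q\}$. They end in $(s_1,S_1')$ for some $S_1'\subseteq S_1$.

While the new set is a proper subset of the old one, the machine pops another edge. It replaces this edge by the one with the same label and annotator states that starts from the new set. It rejects if a required edge does not exist. Once the two sets agree, the rest of the path is unchanged. The new edges are counted in a second bank of counters, which is then transferred to the first.

The popped edges are a prefix of a stack path with the old counts. The result is the count vector of the successor of the corresponding configuration. So the invariant is preserved.

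*Running time.* Every $\varepsilon$-rule shortens the stack, so $O(n)$ rules are simulated. Consider the sum, over the edges of the stored path, of the size of the set at the source of the edge. This sum depends only on the counts. Each rule adds $O(1)$ to it, and each replacement of an edge lowers it by at least one. So there are $O(n)$ replacements in total. The transfers cost $O(1)$ per new edge. ∎

### 5.3 Constructing the annotator

It remains to prove Lemma 15. Assume that $G$ is narrow.

#### 5.3.1 Finitely many kernels

A *colour* is a pair $(j,\eta)$, where $j$ is an index at some vertex and $\eta$ is a suffix of a ray. By Lemma 9, there are finitely many colours. A path $x$ *moves* $(j,\eta)$ to $(j',\eta')$ with *output* $w$ if $\eta=w\eta'$ and $w\in M_x[j,j']$. By determinism, there is at most one such move. Moves compose along paths, and the output from a given colour is determined by its length.

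Let $\psi(x)$ consist of $\beta(x)$ and this partial map on colours. Then $\psi$ is a morphism to a finite monoid.

**Lemma 17.** *Let $z$ be a non-empty path such that $\omega=\psi(z)$ is idempotent. There are colours $\pi_1,\dots,\pi_r$ that are fixed by every $x$ with $\psi(x)=\omega$. For such $x$, let $\tau(x)\in\mathbb N^r$ list the lengths of the outputs from these colours. Then:*

1. *$\tau(xy)=\tau(x)+\tau(y)$; and*
2. *the paths $zxz$ with a given value of $\tau(x)$ form a compatible set.*

*Proof.* Let $C$ be a class of $\beta(z)$, with ray $(i,\xi)$. By Lemma 9, $z$ moves $(i,\xi)$ to a colour $\pi_C=(j,\eta)$ with $j\in C$. Since $\psi(zx)=\psi(z)$, the path $x$ fixes $\pi_C$. Item 1 follows.

For each column $l$, choose a class $C$ whose indices satisfy $j\to l$. Concatenate the output of $z$ from $(i,\xi)$, the output of $x$ from $\pi_C$, and $\Lambda_z[j,l]$. This word lies in $M_{zxz}[i,l]$ and depends on $x$ only through $\tau(x)$. This proves Item 2. ∎

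**Lemma 18.** *On each factor $\bar V$, the maps $\bar x$ with $x\in E^*$ have finitely many different kernels.*

*Proof.* Call a non-empty path $x$ *live* if $\bar x\ne0$. We may assume that a live path exists. By (2), any two live paths $x,y$ can be joined into a live path $xty$ with $t\in\Theta$.

So there is a live path $z_0$ whose factors include a live path of least rank, and a live path for each $\psi$-value that live paths attain. Then $\bar z_0$ has least rank. Let $W$ be its image, and choose $t$ such that $z_0tz_0$ is live. By minimality of the rank, $\overline{z_0t}$ maps $W$ onto $W$.

Let $z$ be a power of $z_0t$ such that $\omega=\psi(z)$ is idempotent. Then $\bar z$ has image $W$ and is bijective on $W$. Every live path of the form $g=zxz$ has two properties.

- The map $\bar g$ is bijective on $W$, again by minimality of the rank.
- Some power of $\psi(g)$ equals $\omega$. Indeed, $\psi(g)=\omega\psi(g)\omega$, and $\omega$ lies in the ideal generated by $\psi(g)$. In a finite monoid, these facts place $\psi(g)$ in the group with identity $\omega$.

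By (2), $\ker\bar x=\bigcap_{t\in\Theta}\ker\overline{ztx}$. So it suffices to treat live paths that begin with $z$. All of them have image $W$.

Suppose that $y_1,y_2,\dots$ are such paths with pairwise different kernels. After passing to a subsequence, they have the same $\psi$-value and the same non-empty set
$$\Theta_0=\{t\in\Theta:y_atz\text{ is live}\}.$$
For $t\in\Theta_0$, choose $m\ge0$ with $\psi(y_1tz)^{m+1}=\omega$, and put $s_t=tz(y_1tz)^m$. Then $\bar s_tW=\bar tW$. For every $a$, we have $\psi(y_as_t)=\omega$, and $\overline{y_as_t}$ is bijective on $W$.

Fix $t_0\in\Theta_0$ and a number $\rho>\rho_0^\theta$. For $a\le\rho$, define
$$x_a=\Big(\prod_{b\le\rho,\ b\ne a}y_bs_{t_0}\Big)\,y_a .$$
Then $\ker\bar x_a=\ker\bar y_a$, so the maps $\bar x_a$ are pairwise different.

The spaces $\bar tW$ span $\bar V$, and $\bar x_a$ vanishes on those with $t\notin\Theta_0$. Also, $\bar z$ is bijective on $W$, which is the image of $\bar x_a$. Hence $\bar x_a$ is determined by the maps $\overline{zx_as_tz}$ with $t\in\Theta_0$.

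By Item 1 of Lemma 17,
$$\tau(x_as_t)=\sum_{b\le\rho}\tau(y_bs_{t_0})+\big(\tau(y_as_t)-\tau(y_as_{t_0})\big).$$
In the last difference, the outputs of $y_a$ cancel. What remains are outputs of $s_t$ and $s_{t_0}$ from colours that depend only on $\psi(y_a)$. So $\tau(x_as_t)$ does not depend on $a$.

For fixed $t$, the paths $zx_as_tz$ are therefore compatible. By Item 1 of Lemma 11, they induce at most $\rho_0$ maps on $\bar V$. This gives $\rho\le\rho_0^\theta$, a contradiction. ∎

#### 5.3.2 Commuting loops

We have $\ker\overline{yx}=\bar x^{-1}(\ker\bar y)$. So $E^*$ acts on the finite set of kernels of each factor. Let $\varphi(x)$ consist of $\psi(x)$ and these actions. Then $\varphi$ is a morphism to a finite monoid, and $\varphi(x)$ determines the rank of $\bar x$ on every factor.

**Lemma 19.** *Let $z$ be a non-empty path such that $\omega=\varphi(z)$ is idempotent, and let $T=\varphi^{-1}(\omega)$. There is a subspace $W_\omega\subseteq V$ such that:*

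1. *every product of at least $\kappa$ elements of $T$ has image $W_\omega$; and*
2. *if $\varphi(x)\omega=\varphi(y)\omega=\omega$, then $M_{xy}$ and $M_{yx}$ agree on $W_\omega$.*

*Proof of Item 1.* Let $r_j$ be the common rank of the elements of $T$ on the $j$-th factor, and let $r=\sum_jr_j$. By block triangularity, every element of $T$ has rank at least $r$.

A product of $j$ elements of $T$ maps $V^j$ to a space of dimension at most $r_1+\dots+r_j$. Indeed, the rightmost element maps $V^j$ to a space in which the intersection with $V^{j-1}$ has codimension $r_j$. The induction hypothesis applies to the other $j-1$ elements on $V^{j-1}$.

So all products of at least $\kappa$ elements have rank exactly $r$. For two such products $g$ and $g'$, Corollary 13 gives $M_{gh}=M_{g'h'}$. This map has rank $r$, and its image lies in the images of both $M_g$ and $M_{g'}$. The three images are therefore equal. It also follows that every element of $T$ is bijective on $W_\omega$.

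*Proof of Item 2.* First let $x,y\in T$. Since $\tau(xy)=\tau(yx)$, the paths $g=zxyz$ and $g'=zyxz$ are compatible. Corollary 13 gives $M_{gh}=M_{g'h'}$ with $h,h'\in T$. By Remark 2, $M_h=M_{h'}$. So $M_g$ and $M_{g'}$ agree on $M_hW_\omega=W_\omega$. Cancelling the bijection $M_z$ on both sides shows that $x$ and $y$ commute on $W_\omega$.

Thus $T$ generates an abelian group of automorphisms of $W_\omega$. If $\varphi(x)\omega=\omega$, then $xz\in T$. On $W_\omega$ we then have $M_x=M_{xz}M_z^{-1}$, which lies in this group. ∎

#### 5.3.3 The annotator

*Proof of Lemma 15.* We first define a DFA $\mathcal B$ that reads stack paths $\alpha$ of $G$ from right to left. Its state has three components.

- The first is the start vertex of $\alpha$.
- The second determines, for each idempotent $\omega$, whether $\alpha$ belongs to the regular language $(\varphi^{-1}(\omega))^\kappa E^*$.
- The third is a list $\mathrm{List}(\alpha)$. To form it, write down the $\varphi$-values of all prefixes of $\alpha$, from the longest to the empty one. Then keep only the first occurrence of each value.

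To obtain $\mathrm{List}(x\alpha)$, multiply $\mathrm{List}(\alpha)$ on the left by $\varphi(x)$, append the values of the proper prefixes of $x$, and delete repetitions. So a finite automaton can maintain the list.

**Claim.** If $x$ and $y$ are non-empty and $x\alpha$, $y\alpha$, $\alpha$ reach the same state of $\mathcal B$, then $P_{xy\alpha}=P_{yx\alpha}$.

*Proof of the claim.* Choose $h\in\{x,y\}^+$ such that $\omega=\varphi(h)$ is an idempotent in the minimal ideal of the semigroup $\varphi(\{x,y\}^+)$. The paths $h^\kappa\alpha$ and $\alpha$ reach the same state. So $\alpha$ begins with $\kappa$ paths of value $\omega$. By Item 1 of Lemma 19, the column $M_\alpha$ lies in $W_\omega$.

Since $\mathrm{List}(h\alpha)=\mathrm{List}(\alpha)$, the set $\omega\cdot\mathrm{List}(\alpha)$ is an initial segment $m_1,\dots,m_r$ of the list. It contains $\omega$, because the list contains the identity.

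As $\omega$ lies in the minimal ideal, $\omega\varphi(x)\omega$ belongs to the group with identity $\omega$. Hence left multiplication by $\varphi(x)$ is injective on $\{m_1,\dots,m_r\}$. So $\mathrm{List}(x\alpha)$ begins with $\varphi(x)m_1,\dots,\varphi(x)m_r$. This list equals $\mathrm{List}(\alpha)$, and therefore $\varphi(x)m_i=m_i$ for all $i$.

In particular, $\varphi(x)\omega=\omega$, and likewise $\varphi(y)\omega=\omega$. Item 2 of Lemma 19 gives $M_{xy\alpha}=M_{yx\alpha}$. By Lemma 5, $P_{xy\alpha}=P_{yx\alpha}$. This proves the claim.

Finally, we define $\mathcal A'$. After reading a stack $\gamma$, it stores $\mathcal A_0(\gamma)$ and a partial function on sets $S$. This function gives the state of $\mathcal B$ on the stack path from $(\mathcal A_0(\gamma),S)$ that spells $\gamma$, if that path exists. The information for $X\gamma$ is determined by $X$ and the information for $\gamma$. So $\mathcal A'$ is a DFA.

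A stack path of $G(\mathcal A_0\times\mathcal A')$ projects to a stack path of $G$ with the same value. Its start vertex determines the state of $\mathcal B$ on the projection. Non-empty loops at that vertex therefore satisfy the hypothesis of the claim. Hence $\mathcal A_0\times\mathcal A'$ is commutative. ∎

## 6 Conclusion

It is decidable whether the stack of a DPDA can be replaced by counters of logarithmic size. Whenever a deterministic one-way algorithm uses sublinear space for the language, such a replacement exists, can be constructed, and runs in linear time.

The algorithm is an unbounded search, and our proof gives no explicit bound on the size of the annotator. Finding such a bound is the main open task. The machine we construct is also far from economical. We do not know how to compute the least number of counters, or how to decide whether a real-time counter machine suffices.
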